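# Identification with Shared Mixed States and over Quantum State-Dependent Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much a bipartite mixed state contributes to message identification, at both ends of the range of communication rates. With negligible communication, the identification capacity of every finite-dimensional state is the entropy of a classical label known to both terminals plus twice the pure entanglement attached to that label. It is therefore zero for every state of full rank. Once the communication suffices for state merging, each copy of the state adds exactly its quantum mutual information to the capacity. Both formulas are single-letter and hold with a strong converse. The second follows from a more general result on channels whose state is entangled with the transmitter. For these channels we give one-shot and asymptotic achievability bounds and a strong converse bound. The bounds meet under an explicit low-noise condition, and they meet for every channel once the use of a noiseless side channel is amortized.

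## I. Introduction

In identification, the receiver only has to decide whether the transmitted message equals one that he chooses. The number of messages then grows doubly exponentially with the block length. For a classical channel, the double-exponential rate equals the transmission capacity [1], [2]. Unlike transmission, identification benefits from correlation between the terminals: each shared random bit adds one to the rate [3].

Identification over quantum channels was introduced in [4] and solved for classical-quantum channels in [5]. Winter showed that a noiseless qubit has identification capacity two [6]. He also showed that a maximally entangled pair with negligible communication has capacity two, and he treated pure states selected by a shared classical label [7]. Hayden and Winter gave achievable rates for general channels [8]; see [9] for a survey. After the converse bounds of [10], [11], Singh proved that the entanglement-assisted capacity is a strong converse bound, and that it is tight at low noise [12], [13]. These converses assume that the terminals share no prior correlation. To our knowledge, the identification capacity of a mixed entangled state has not been determined beyond the cases in [7].

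In this paper we determine it for every state $\rho_{A_0B_0}$ in two regimes.

- With negligible communication, the capacity is a quantum version of the Gács–Körner common information [14], in which pure entanglement counts twice (Theorem 4). This holds even for interactive quantum communication.
- With $C$ bits and $Q$ qubits per copy, the capacity is at most $I(A_0;B_0)+C+2Q$. Equality holds when $(C,Q)$ lies strictly inside the state-merging region (Corollary 2).

We do not determine the capacity at intermediate rates.

We obtain the second result in Dupuis's model [15], where the transmitter holds a purification of the channel state. Our converse for that model applies the Gaussian width method of [12], [13] to Schur–Weyl blocks of the channel. The new difficulty is that only inputs with a prescribed marginal are allowed, so the blocks that violate this constraint must be removed. Our codes use random low-rank inputs, in the spirit of [6], [8]. To make them admissible, we first approximate the marginal of the channel state and then correct it by Uhlmann's theorem, as is done for transmission in [15]–[17].

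Among related classical results, Steinberg and Merhav [18] showed that identification can avoid the Gel'fand–Pinsker rate penalty; Theorem 2 is a quantum counterpart. Our proof of Theorem 4 follows the maximal-correlation approach of Witsenhausen [19], a quantum version of which appears in [20].

*Notation:* All Hilbert spaces are finite-dimensional, $\mathcal L(X)$ is the space of operators on $X$, and $\log$ is to base two. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. For a vector $v$, we write $v_X$ for the marginal of $|v\rangle\langle v|$ on $X$. The coherent information is $I(R\rangle B)=H(B)-H(RB)$, and $h$ is the binary entropy. We write $\mathrm{poly}(n)$ for a factor at most $(n+1)^c$, with $c$ depending only on the dimensions.

## II. Problem Statement

### A. One-Shot Regime

A state-dependent channel consists of a channel $\mathcal N_{AS\to B}$, with Stinespring isometry $V:AS\to BE$, and a pure state on $\bar SS$. The transmitter holds $\bar S$. We write $\sigma$ for the marginal on $S$, and we restrict $S$ to the support of $\sigma$.

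An encoder is a channel from $\bar S$ to $A$. By Uhlmann's theorem, the inputs that encoders can produce are exactly the states $\theta_{AS}$ with $\theta_S=\sigma$.

**Definition 1.** An $(M,\lambda_1,\lambda_2)$ *identification code* consists of

- states $\theta_1,\dots,\theta_M$ on $AS$, each with marginal $\sigma$ on $S$;
- tests $0\le D_m\le \mathbb 1$ on $B$,

such that, for all $m\ne m'$,
$$\operatorname{Tr}D_m\mathcal N(\theta_m)\ge1-\lambda_1,\qquad \operatorname{Tr}D_{m'}\mathcal N(\theta_m)\le\lambda_2 .$$

### B. Asymptotic Regime

Let $M_n(\lambda_1,\lambda_2)$ be the largest size of a code for $\mathcal N^{\otimes n}$ and $\sigma^{\otimes n}$.

**Definition 2.** The identification capacity and its strong converse version are
$$C_{\rm ID}=\inf_{\lambda>0}\liminf_{n}\tfrac1n\log^+\log M_n(\lambda,\lambda),$$
$$\hat C_{\rm ID}=\sup_{\lambda_1+\lambda_2<1}\limsup_n\tfrac1n\log^+\log M_n(\lambda_1,\lambda_2).$$

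Let $\mathcal D$ be the set of states $\omega_{RAS}$ with $\omega_S=\sigma$. Quantities involving $B$ are evaluated after applying $\mathcal N$. Define
$$I^*=\max_{\omega\in\mathcal D}I(R;B).$$
By data processing, the maximum is attained at a pure $\omega$ with $|R|\le|A||S|$.

For a pure $\omega$ with input marginal $\tau_{AS}$, we write $I(\tau,\mathcal N)=I(R;B)$. This function is concave in $\tau$ and subadditive over tensor products of channels [21].

### C. Special Case: Shared States

Suppose the terminals share $n$ copies of $\rho_{A_0B_0}$, with purifying system $E_0$. The transmitter sends $\lfloor nC\rfloor$ bits and $\lfloor nQ\rfloor$ qubits without noise. We denote the resulting capacities by $C_{\rm ID}(\rho;C,Q)$ and $\hat C_{\rm ID}(\rho;C,Q)$.

This is a state-dependent channel with $\bar S=A_0$ and $S=B_0E_0$. The channel discards $E_0$ and delivers $B_0$ together with the transmitted bits and qubits.

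## III. Identification over Quantum State-Dependent Channels

### A. One-Shot Results

**Theorem 1.** Let $\psi_{RAS}\in\mathcal D$ be pure, and let $\psi_B,\psi_E$ be the marginals of $V|\psi\rangle$. For each $X\in\{R,A,S,B,E\}$, let $\Pi_X$ be a projector that commutes with $\psi_X$ and satisfies $\operatorname{Tr}\Pi_X\psi_X\ge1-\epsilon$. Put $d_X=\operatorname{rank}\Pi_X$ and $m_X=\|\Pi_X\psi_X\|$. For an integer $r\ge1$, define
$$\kappa=7\sqrt\epsilon+\sqrt{d_Sm_A/r},\qquad \mu=\epsilon+r\,d_E\,m_B .$$
Then there is an $(M,\lambda,\lambda)$ code with
$$\lambda=8(\kappa+\mu),\qquad M\ge\tfrac14\Big\lfloor\tfrac12\exp\frac{\epsilon r}{4m_R}\Big\rfloor .$$

Each codeword compresses $R$ to dimension $r$ by a random matrix. The dimension must be large enough to reproduce the channel state, and small enough for the output to have low rank.

*Proof.*

*Codebook Generation:* Let $G:R\to\mathbb C^r$ have independent complex Gaussian entries of mean zero and variance one. Put
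$$|v^G\rangle=r^{-1/2}\,G\,\Pi_R|\psi\rangle .$$
Then $\mathbb E\,v^G_{AS}\le\psi_{AS}$.

**Lemma 1.** $\mathbb E\|v^G_S-\sigma\|_1\le\kappa$.

*Proof.* See Appendix A.

Call $G$ *good* if
$$\|v^G_S-\sigma\|_1\le4\kappa\quad\text{and}\quad\|(\mathbb 1-\Pi_E)Vv^G\|^2\le4\epsilon .$$
By Markov's inequality, $G$ is good with probability at least $1/2$.

*Encoding:* Let $G$ be good, and enlarge $\mathbb C^r$ if necessary. Uhlmann's theorem and the Powers–Størmer inequality give a unit vector $\hat v^G$ with $\hat v^G_S=\sigma$ and
$$\|\hat v^G-v^G\|^2\le\big\|\sqrt{v^G_S}-\sqrt\sigma\big\|_2^2\le\|v^G_S-\sigma\|_1\le4\kappa .$$
The codeword is $\theta_G=\hat v^G_{AS}$.

*Decoding:* Let $D_G$ be the projector onto the support of the $B$-marginal of $\Pi_EVv^G$. Its rank is at most $rd_E$.

*Error Analysis:* We have $(\mathbb 1-D_G)\Pi_EVv^G=0$. For good $G$, this gives
$$\|(\mathbb 1-D_G)V\hat v^G\|^2\le(2\sqrt\epsilon+2\sqrt\kappa)^2\le\lambda .$$

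For the error of the second kind, fix a projector $D$ of rank at most $rd_E$. Then $\operatorname{Tr}D\psi_B\le\mu$. With $g_1,\dots,g_r$ the rows of $G$,
$$\|DVv^G\|^2=\frac1r\sum_k g_kXg_k^\dagger,\qquad X=\Pi_R\operatorname{Tr}_{AS}\!\big[V^\dagger DV\,|\psi\rangle\langle\psi|\big]\Pi_R .$$
Here $0\le X\le\Pi_R\psi_R$, so $\|X\|\le m_R$. Also $\operatorname{Tr}X\le\mu$.

For $t=1/(2m_R)$ we have
$$\mathbb E\,e^{t\,g_kXg_k^\dagger}=\det(\mathbb 1-tX)^{-1}\le e^{2t\mu}.$$
The Chernoff bound now yields
$$\mathbb P\{\|DVv^G\|^2>3\mu\}\le e^{-r\mu/(2m_R)}\le e^{-r\epsilon/(2m_R)}. \tag{1}$$

Draw $N_0=\lfloor\frac12e^{\epsilon r/(4m_R)}\rfloor$ independent matrices. By (1), with probability at least $3/4$ every ordered pair $G,G'$ of distinct draws satisfies $\|D_{G'}Vv^G\|^2\le3\mu$. By Markov's inequality, with probability at least $1/3$ at least $N_0/4$ draws are good.

Some outcome therefore has both properties. Keep its good draws. For any two of them,
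$$\|D_{G'}V\hat v^G\|^2\le(\sqrt{3\mu}+2\sqrt\kappa)^2\le\lambda. \qquad\blacksquare$$

### B. Asymptotic Results

**Theorem 2.** Suppose $\omega\in\mathcal D$ satisfies
$$I(R\rangle B)>0\quad\text{and}\quad I(R;B)>I(R;S). \tag{2}$$
Then $C_{\rm ID}\ge I(R;B)$.

*Proof.* We may assume that $\omega$ is pure. Otherwise, regard its purifying system as an extra input that the channel discards. This changes none of the quantities in (2), and a code for the enlarged channel gives a code for $\mathcal N$.

For pure $\omega$,
$$I(R\rangle B)=H(B)-H(E),\qquad I(R;S)=H(R)+H(S)-H(A).$$
So (2) states that $H(B)-H(E)>\max\{0,\,H(S)-H(A)\}$.

Fix $\epsilon>0$ and a small $\delta>0$. Apply Theorem 1 to $\omega^{\otimes n}$ with typical projectors, for which
$$d_X\le2^{n(H(X)+\delta)},\qquad m_X\le2^{-n(H(X)-\delta)}.$$
Choose $r=\lceil2^{n(H(B)-H(E)-3\delta)}\rceil$. Then $rd_Em_B\to0$ and $d_Sm_A/r\to0$. Hence $\lambda\to56\sqrt\epsilon+8\epsilon$, while
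$$\log\log M\ge n\big(I(R;B)-4\delta\big)-O(1).$$
Let $\delta$ and $\epsilon$ tend to zero. $\blacksquare$

**Theorem 3.** Every state-dependent channel satisfies $\hat C_{\rm ID}\le I^*$.

The proof is in Appendix B. Together, the two theorems give the following capacity formulas.

**Corollary 1.**

1. If some maximizer of $I^*$ satisfies (2), then $C_{\rm ID}=\hat C_{\rm ID}=I^*$.
2. For every state-dependent channel and every integer $k>|A||S|$,
$$C_{\rm ID}(\mathcal N\otimes\mathrm{id}_k)=\hat C_{\rm ID}(\mathcal N\otimes\mathrm{id}_k)=I^*+2\log k .$$

*Proof.* The first claim is immediate. For the second, subadditivity and Theorem 3 give the upper bound.

For the lower bound, take a pure maximizer and adjoin a maximally entangled input to $\mathrm{id}_k$. This adds $\log k$ to $I(R\rangle B)$, adds $2\log k$ to $I(R;B)$, and leaves $I(R;S)$ unchanged. Originally $I(R\rangle B)\ge-\log|A||S|$ and $I(R;S)\le2\log|S|$, so (2) now holds. $\blacksquare$

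**Remark 1** (Comparison with [8], [13], [15]). When $S$ is trivial, Theorem 2 is the Hayden–Winter bound and Theorem 3 is Singh's bound. In general, the entanglement-assisted classical capacity of this model is $\sup_{\mathcal D}[I(R;B)-I(R;S)]$ [15]. In Theorem 2, the term $I(R;S)$ appears only in the constraint and is not subtracted from the rate.

### C. Optimal Results for Shared States

**Corollary 2.** For every state $\rho_{A_0B_0}$ and all $C,Q\ge0$,
$$\hat C_{\rm ID}(\rho;C,Q)\le I(A_0;B_0)+C+2Q .$$
Both capacities equal the right-hand side if
$$C+2Q>I(A_0;E_0)\quad\text{and}\quad Q>H(A_0|B_0). \tag{3}$$

*Proof.* Treat $\ell$ copies of $\rho$, together with $c$ bits and $q$ qubits, as one channel use. By subadditivity,
$$I^*\le\ell I(A_0;B_0)+c+2q .$$
Equality holds for the purification of the input that is maximally mixed on $A$ and independent of $S$. For this input,
$$I(R\rangle B)=q-\ell H(A_0|B_0),\qquad I(R;S)=2\ell H(A_0).$$
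Since $2H(A_0)=I(A_0;B_0)+I(A_0;E_0)$, condition (2) becomes
$$q>\ell H(A_0|B_0),\qquad c+2q>\ell I(A_0;E_0).$$
Round $\ell C$ and $\ell Q$ up in Theorem 3 and down in Theorem 2, and let $\ell\to\infty$. $\blacksquare$

Conditions (3) describe the interior of the rate region for state merging [22]. They hold for every state once $Q>\frac12I(A_0;E_0)$. They hold with classical communication alone if $H(A_0|B_0)<0$ and $C>I(A_0;E_0)$.

**Special Case 1** (Noisy Bell pairs). Let $\rho$ be a two-qubit Bell-diagonal state with weight distribution $P$ and $H(P)<1$. For $C>H(P)$,
$$C_{\rm ID}(\rho;C,0)=2-H(P)+C .$$
Thus each pair contributes $2-H(P)$. Hashing, followed by the scheme of [7] on the distilled pairs, would give only $2-2H(P)$ per pair.

## IV. Identification with Negligible Communication

Restrict $A_0$ and $B_0$ to the supports of the marginals of $\rho$.

**Definition 3.** A *common part* of $\rho$ is a pair of decompositions
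$$A_0=\bigoplus_zH'_z\otimes J'_z,\qquad B_0=\bigoplus_zH_z\otimes L_z$$
with two properties:

- Measuring $z$ at both terminals always gives equal outcomes. We write $p_z$ for the probability of outcome $z$.
- After outcome $z$, the state on $H'_zH_z$ is pure. We write $E_z$ for its entanglement entropy.

The *value* of the common part is $H(p)+2\sum_zp_zE_z$. Let $K(\rho)$ be the supremum of these values.

For the converse we allow *interactive* protocols. The terminals use private ancillas and exchange qubits on a fixed schedule, with a bit counted as a qubit. The transmitter's operations depend on the message $m$. The receiver's operations may depend on the message $m'$ that he is testing. The error conditions are those of Definition 1.

**Theorem 4.** For every state $\rho$,
$$\lim_{C,Q\downarrow0}C_{\rm ID}(\rho;C,Q)=\lim_{C,Q\downarrow0}\hat C_{\rm ID}(\rho;C,Q)=K(\rho).$$
More precisely, $C_{\rm ID}(\rho;C,Q)\ge K(\rho)$ whenever $Q>0$. Conversely, there is $s=s(\rho)\in(0,1)$ with the following property. Let $\gamma'=2\gamma/\log(1/s)<1/2$, and fix $\lambda_1+\lambda_2<1$. Then interactive protocols that exchange at most $\gamma n$ qubits satisfy
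$$\limsup_n\tfrac1n\log\log M_n\le K(\rho)+2\gamma+h(\gamma')+2\gamma'\log|B_0| . \tag{4}$$

The lower bound is essentially Winter's [7], and we rederive it from Theorem 2. The converse is new. It shows that nothing outside a common part can be used at zero rate.

*Proof.* Fix a common part of value $K_0$. Group the copies into blocks of length $\ell$, with $\ell$ large enough that one qubit is available per block. In each copy, the transmitter measures $z$ and keeps only $z$ and $H'_z$. She also sends half of a Bell pair. Let $R$ be everything that she keeps.

The label can be read from $B_0$, and $H'_z$ is purified inside $B_0$. Therefore
$$I(R;S)=\ell K_0,\qquad I(R;B)=\ell K_0+2,\qquad I(R\rangle B)=\ell\sum_zp_zE_z+1 .$$
Condition (2) holds, so Theorem 2 gives $C_{\rm ID}\ge K_0$.

The converse uses a canonical common part, which we now describe. Put $\varsigma=\rho_{A_0}^T$, acting on a copy $\bar A_0$ of $A_0$, and let $|\varphi\rangle=\sum_i|i\rangle\otimes\varsigma^{1/2}|i\rangle$. There is a channel $\Phi:\bar A_0\to B_0$ with $\rho=(\mathrm{id}\otimes\Phi)(|\varphi\rangle\langle\varphi|)$. Define
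$$\Psi(X)=\Phi(\varsigma^{1/2}X\varsigma^{1/2}),\qquad \mathcal T(X)=\rho_{B_0}^{-1/2}\,\Psi(X)\,\rho_{B_0}^{-1/2}.$$
Then $\operatorname{Tr}_{A_0}[(X\otimes\mathbb 1)\rho]=\Psi(X^T)$.

For a state $\tau>0$, let $\|X\|_\tau=\|\tau^{1/4}X\tau^{1/4}\|_2$. We use the corresponding inner products, with $\tau=\varsigma$ on $\bar A_0$ and $\tau=\rho_{B_0}$ on $B_0$.

**Lemma 2.** The singular values of $\mathcal T$ are at most one. Let $\mathcal A$ be its right singular space for the value one. Then $\rho$ has a common part with $B_0=\bigoplus_zH_z\otimes L_z$ such that
$$\rho_{B_0}=\bigoplus_zp_z\,\varsigma_z\otimes\zeta_z,\qquad E_z=H(\varsigma_z),\qquad \Psi(\mathcal A)=\bigoplus_z\mathcal L(H_z)\otimes\zeta_z ,$$
for some states $\varsigma_z$ on $H_z$ and $\zeta_z$ on $L_z$.

*Proof.* See Appendix C.

Let $s\in(0,1)$ bound the other singular values of $\mathcal T$. Appendix D proves (4) with the value of this common part in place of $K(\rho)$. Letting $\gamma\to0$ and comparing with the lower bound shows that this value equals $K(\rho)$. $\blacksquare$

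**Special Case 2** (States of full rank). Two distinct labels, or a pure entangled factor, would force $\rho$ to have a kernel. Hence $K(\rho)=0$ for every state of full rank. A Bell pair has $K=2$, a partially dephased Bell pair has $K=1$, and a Bell pair with any amount of white noise has $K=0$.

## V. Conclusions and Open Problems

A copy of a bipartite state is worth $K(\rho)$ for identification when communication is negligible. It is worth $I(A_0;B_0)$ when the communication suffices for state merging. For quantum state-dependent channels, the amortized identification capacity is $I^*$, and the strong converse holds.

Two questions remain open. The first is the capacity of a shared state at positive rates outside the region (3). The second is the unamortized capacity of a state-dependent channel when no maximizer satisfies (2). The second question contains the identification capacity of a general quantum channel [9]. In both cases, Theorem 2 supplies a candidate lower bound, but we have no matching converse.

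## Appendix A: Proof of Lemma 1

Let $|\psi'\rangle=\Pi_R\Pi_A\Pi_S|\psi\rangle$ and $w=\Pi_A\Pi_Sv^G$. Since $\|\psi'-\psi\|^2\le3\epsilon$,
$$\|\psi'_S-\sigma\|_1\le2\sqrt{3\epsilon}.$$
Next, $\mathbb E\|v^G\|^2\le1$ and $\mathbb E\|v^G-w\|^2\le2\epsilon$. By the Cauchy–Schwarz inequality,
$$\mathbb E\|v^G_S-w_S\|_1\le2\,\mathbb E\big[\|v^G\|\,\|v^G-w\|\big]\le2\sqrt{2\epsilon}.$$

The operator $w_S$ is the average of $r$ independent copies of an operator $Y$ with mean $\psi'_S$. Wick's formula gives
$$\mathbb E\operatorname{Tr}Y^2=\operatorname{Tr}(\psi'_S)^2+\operatorname{Tr}(\psi'_A)^2 .$$
Because $\psi'_A\le\Pi_A\psi_A$, the last term is at most $m_A$. All these operators on $S$ are supported on the range of $\Pi_S$. Hence
$$\mathbb E\|w_S-\psi'_S\|_1\le\sqrt{d_S\,\mathbb E\|w_S-\psi'_S\|_2^2}\le\sqrt{d_Sm_A/r}.$$
Adding the three bounds and using $2\sqrt3+2\sqrt2<7$ proves the lemma.

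## Appendix B: Proof of Theorem 3

We use the following facts from Schur–Weyl duality [23]. The space $X^{\otimes n}$ decomposes as $\bigoplus_y\mathcal U_y\otimes\mathcal S_y$ over $\mathrm{poly}(n)$ Young diagrams $y$. Permutation-invariant operators act as the identity on each factor $\mathcal S_y$. Write $\Pi_y$ for the projector onto the $y$th summand, and $\bar y=y/n$. Then
$$\dim\mathcal U_y\le\mathrm{poly}(n),\qquad \frac{2^{nH(\bar y)}}{\mathrm{poly}(n)}\le\dim\mathcal S_y\le2^{nH(\bar y)}, \tag{5}$$
$$\operatorname{Tr}\Pi_y\tau^{\otimes n}\le\mathrm{poly}(n)\,2^{-nD(\bar y\|\operatorname{spec}\tau)} . \tag{6}$$

*Step 1: The constraint on the channel state.* The maximum of $I(\tau,\mathcal N)$ over inputs with a given marginal $\tau_S$ is a concave function of that marginal. The state $\sigma$ is an interior point, so this function has a supergradient $\Lambda$ at $\sigma$. That is,
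$$I(\tau,\mathcal N)\le I^*+\operatorname{Tr}\Lambda(\tau_S-\sigma)\quad\text{for every }\tau_{AS}. \tag{7}$$
Fix $\delta>0$. Let $P$ be the spectral projector on $S^n$ for the event $\frac1n\sum_i\Lambda_i\le\operatorname{Tr}\Lambda\sigma+\delta$. It is permutation-invariant, and $\operatorname{Tr}P\sigma^{\otimes n}\to1$.

*Step 2: Blocks of the channel.* Let $t=(f,b,e)$ range over triples of diagrams for $(AS)^n$, $B^n$ and $E^n$. Let $T\le\mathrm{poly}(n)$ be the number of triples. Put
$$L_t=(\Pi_b\otimes\Pi_e)V^{\otimes n}\,\Pi_fP .$$
Then $\sum_tL_t=V^{\otimes n}P$ and $\|L_t\|\le1$. Call $t$ *significant* if $\|L_t\|\ge1/(nT)$.

We claim that, for large $n$, every significant triple satisfies
$$H(\bar f)+H(\bar b)-H(\bar e)\le I^*+3\delta . \tag{8}$$

The top eigenspace of $L_t^\dagger L_t$ is permutation-invariant. The maximally mixed state on it therefore has a purification $\Theta$ in the symmetric subspace of $(RAS)^{\otimes n}$. This vector satisfies $\Pi_f\Theta=P\Theta=\Theta$ and $\|L_t\Theta\|=\|L_t\|$.

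The projector onto the symmetric subspace equals $\Delta\int|\phi\rangle\langle\phi|^{\otimes n}d\phi$, where $\Delta\le\mathrm{poly}(n)$ is its rank. Hence
$$\|L_t\|\le\Delta\max_\phi\;|\langle\phi^{\otimes n}|\Theta\rangle|\cdot\big\|(\Pi_b\otimes\Pi_e)V^{\otimes n}\phi^{\otimes n}\big\| .$$
Both factors are at most one. So for some unit vector $\phi$, both are at least $1/\mathrm{poly}(n)$.

Let $\tau=\phi_{AS}$. Each of $\Pi_f$, $P$, $\Pi_b$ and $\Pi_e$ then has probability at least $1/\mathrm{poly}(n)$ when the input is $\tau^{\otimes n}$. By (6) and Pinsker's inequality, $\bar f$, $\bar b$ and $\bar e$ are within $o(1)$ of the spectra of $\tau$ and of its outputs on $B$ and $E$. By Hoeffding's inequality, $\operatorname{Tr}\Lambda(\tau_S-\sigma)\le2\delta$ for large $n$. Now (7) and continuity of entropy give (8).

Define
$$N_t=\operatorname{rank}\Pi_b,\qquad k_t=\|\operatorname{Tr}_{B^n}L_tL_t^\dagger\| .$$
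The operator in the definition of $k_t$ is positive, permutation-invariant and supported on the range of $\Pi_e$. Its trace is at most $\operatorname{rank}\Pi_f$. So $k_t\le\operatorname{rank}\Pi_f/\dim\mathcal S_e$. By (5) and (8), every significant $t$ satisfies
$$N_tk_t\le\mathrm{poly}(n)\,2^{n(I^*+3\delta)} . \tag{9}$$

*Step 3: Separation of the codewords.* Take an $(M,\lambda_1,\lambda_2)$ code with $\eta=1-\lambda_1-\lambda_2>0$. From now on, sums run over significant triples only. Let $L=\sum_tL_t$.

Each $\theta_m$ has marginal $\sigma^{\otimes n}$. So its purification satisfies
$$\big\|(V^{\otimes n}-L)|\theta_m\rangle\big\|\le\sqrt{\operatorname{Tr}(\mathbb 1-P)\sigma^{\otimes n}}+\frac1n=o(1),$$
uniformly in $m$.

The outputs $\mathcal N^{\otimes n}(\theta_m)$ differ pairwise by at least $2\eta$ in trace norm. For large $n$, the operators $\operatorname{Tr}_{E^n}L\theta_mL^\dagger$ therefore differ pairwise by at least $\eta$.

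Each of them is a sum of blocks
$$Y^{tu}_m=\operatorname{Tr}_{E^n}L_t\theta_mL_u^\dagger .$$
For a given pair $(t,u)$, all these blocks are matrices of size $N_t\times N_u$. Put $N_{tu}=\min\{N_t,N_u\}$. Such a matrix satisfies $\|Y\|_1\le\sqrt{N_{tu}}\,\|Y\|_2$. By the Cauchy–Schwarz inequality, the vectors
$$x_m=\big(\sqrt{N_{tu}}\;Y_m^{tu}\big)_{t,u}$$
are pairwise at Euclidean distance at least $\eta/T$.

*Step 4: Gaussian width.* Let $g=(G^{tu})_{t,u}$ be a standard Gaussian vector in the same real Euclidean space. The entries of each $G^{tu}$ thus have independent standard real and imaginary parts. Since $\theta_m$ is a state,
$$\max_m\langle g,x_m\rangle\le\sum_{t,u}\sqrt{N_{tu}}\;\|Z^{tu}\|,\qquad Z^{tu}=L_t^\dagger(G^{tu}\otimes\mathbb 1)L_u .$$
Direct averaging gives
$$\mathbb E\,Z^{tu}Z^{tu\dagger}=2L_t^\dagger\big(\mathbb 1\otimes\operatorname{Tr}_{B^n}L_uL_u^\dagger\big)L_t\le2k_u\mathbb 1 .$$
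In the same way, $\mathbb E\,Z^{tu\dagger}Z^{tu}\le2k_t\mathbb 1$.

A $d\times d$ matrix Gaussian series whose two second moments have norm at most $v$ satisfies $\mathbb E\|Z\|\le\sqrt{2v\ln2d}$ [24, Thm. 4.1.1]. Here $d=(|A||S|)^n$. Also,
$$N_{tu}\max\{k_t,k_u\}\le\max\{N_tk_t,\,N_uk_u\}.$$
Together with (9), these bounds give
$$\mathbb E\max_m\langle g,x_m\rangle\le\mathrm{poly}(n)\,2^{n(I^*+3\delta)/2}.$$

By Sudakov's inequality [25, Thm. 7.4.1], the left-hand side is at least $c\,(\eta/T)\sqrt{\ln M}$, for a universal $c>0$. Therefore
$$\log\log M\le n(I^*+3\delta)+O(\log n).$$
Since $\delta$ is arbitrary, the theorem follows.

## Appendix C: Proof of Lemma 2

The map $\mathcal T$ is unital and completely positive. Its adjoint for the weighted inner products is $\Phi^\dagger$. So $\mathcal P=\Phi^\dagger\circ\mathcal T$ is self-adjoint, positive semidefinite, unital and completely positive. Its eigenvalues therefore lie in $[0,1]$, and its fixed points form $\mathcal A$. Self-adjointness and unitality also give $\operatorname{Tr}\varsigma\mathcal P(X)=\operatorname{Tr}\varsigma X$.

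We now use the structure theorem for a unital completely positive map with a faithful invariant state [26], [27]. It gives
$$\bar A_0=\bigoplus_zH_z\otimes J_z,\qquad\mathcal A=\bigoplus_z\mathcal L(H_z)\otimes\mathbb 1,\qquad\varsigma=\bigoplus_zp_z\,\varsigma_z\otimes\xi_z .$$

Let $X\in\mathcal A$ and $Y=\mathcal T(X)$. Two applications of the Kadison–Schwarz inequality give
$$X^\dagger X=\Phi^\dagger\big(\mathcal T(X^\dagger X)\big)\ge\Phi^\dagger(Y^\dagger Y)\ge\Phi^\dagger(Y)^\dagger\,\Phi^\dagger(Y)=X^\dagger X .$$
So both inequalities are equalities.

The map $\Phi^\dagger$ is faithful, because $\Phi(\varsigma)>0$. The first equality therefore gives $\mathcal T(X^\dagger X)=Y^\dagger Y$. By polarization, $\mathcal T$ restricts to a unital $*$-homomorphism on $\mathcal A$. It is injective there, since $\Phi^\dagger$ inverts it. Hence
$$B_0=\bigoplus_zH_z\otimes L_z,\qquad \mathcal T\Big(\bigoplus_zX_z\otimes\mathbb 1\Big)=\bigoplus_zX_z\otimes\mathbb 1 .$$

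Let $W$ be a Stinespring isometry of $\Phi$. The second equality gives
$$\big((Y\otimes\mathbb 1)W-WX\big)^\dagger\big((Y\otimes\mathbb 1)W-WX\big)=0 .$$
So $W$ intertwines the two actions of $\mathcal A$. It follows that $W=\bigoplus_z\mathbb 1_{H_z}\otimes W_z$, with isometries $W_z:J_z\to L_z\otimes E_0$.

Decompose $A_0$ by the complex conjugate of the decomposition of $\bar A_0$. Then $\rho$ has the purification
$$W|\varphi\rangle=\sum_z\sqrt{p_z}\;|\varsigma_z\rangle\otimes W_z|\xi_z\rangle ,$$
where $|\varsigma_z\rangle$ and $|\xi_z\rangle$ purify $\varsigma_z$ and $\xi_z$. This is a common part with $E_z=H(\varsigma_z)$. The formulas for $\rho_{B_0}$ and $\Psi(\mathcal A)$ follow with $\zeta_z=\operatorname{Tr}_{E_0}W_z\xi_zW_z^\dagger$.

## Appendix D: Converse Proof of Theorem 4

Let $K$ be the value of the common part in Lemma 2. Consider a protocol with $M$ messages that exchanges $\ell\le\gamma n$ qubits.

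*Step 1: The acceptance probability.* Purify the local operations, and expand each transmitted qubit in the computational basis, as in [28]. The isometry of the protocol becomes a sum of $2^\ell$ tensor products of contractions. The acceptance operator on $A_0^nB_0^n$ therefore has the form
$$\sum_{j=1}^{4^\ell}(X_j^m)^T\otimes Y_j^{m'},\qquad\|X_j^m\|\le1,\quad\|Y_j^{m'}\|\le1 .$$

Let $q(u|z)$ be the eigenvalues of $\varsigma_z$, with eigenvectors $|u\rangle\in H_z$. Then $K=H(Z)+2H(U|Z)$. Fix $\delta>0$, and call $(z^n,u^n)$ *typical* if
$$p(z^n)\ge2^{-n(H(Z)+\delta)},\qquad q(u^n|z^n)\ge2^{-n(H(U|Z)+\delta)} . \tag{10}$$
Let $\Pi$ be the projector on $B_0^n$ onto the typical labels, acting as the identity on the factors $L_z$. Then $\operatorname{Tr}\Pi\rho_{B_0}^{\otimes n}\to1$.

By the gentle measurement lemma, the acceptance probability is
$$\sum_j\operatorname{Tr}\big[Y_j^{m'}\,\Pi\,\Psi^{\otimes n}(X_j^m)\,\Pi\big]+o(1), \tag{11}$$
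uniformly in $m$ and $m'$.

*Step 2: Truncation.* Let $w=\lceil(2\ell+\log n)/\log(1/s)\rceil$, so that $4^\ell s^w\le1/n$. Split $\mathcal L(\bar A_0)=\mathcal A\oplus\mathcal A^\perp$. For an operator $X$ on $\bar A_0^n$, let $X_{\rm low}$ be its orthogonal projection onto the span of tensors with at most $w$ factors in $\mathcal A^\perp$.

On the orthogonal complement of that span, $\mathcal T^{\otimes n}$ has norm at most $s^w$. Hölder's inequality gives
$$\|\tau^{1/2}Y\tau^{1/2}\|_1\le\|Y\|_\tau\le\|Y\|$$
for every state $\tau>0$. Hence, for $\|X\|\le1$,
$$\|\Psi^{\otimes n}(X)\|_1\le1,\qquad\|\Psi^{\otimes n}(X-X_{\rm low})\|_1\le s^w .$$
Put $Z(X)=\Pi\,\Psi^{\otimes n}(X_{\rm low})\,\Pi$. Then $\|Z(X)\|_1\le2$. Replacing $\Pi\Psi^{\otimes n}(X^m_j)\Pi$ by $Z(X^m_j)$ changes (11) by at most $1/n$.

*Step 3: Dimension count.* By Lemma 2, every $Z(X)$ lies in the span $\mathcal W$ of the operators
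$$\Pi\Big(O_J\otimes\bigotimes_{i\notin J}|u_i\rangle\langle v_i|\otimes\zeta_{z_i}\Big)\Pi .$$
Here $J$ is a set of $w$ positions and $O_J$ is any operator on $B_0^J$.

Such an operator vanishes unless both $(z_i,u_i)_{i\notin J}$ and $(z_i,v_i)_{i\notin J}$ extend to typical strings. Deleting positions only increases the probabilities in (10). So for each $J$, at most $2^{n(K+3\delta)}$ choices of $(z_i,u_i,v_i)_{i\notin J}$ contribute. Therefore
$$\dim\mathcal W\le\binom nw|B_0|^{2w}\,2^{n(K+3\delta)} .$$

*Step 4: Covering.* The trace-norm ball of radius two in $\mathcal W$ can be covered by at most $(1+4n4^\ell)^{2\dim\mathcal W}$ balls of radius $4^{-\ell}/n$. Assign to each message $m$ the list of balls that contain the operators $Z(X_j^m)$, for $j=1,\dots,4^\ell$.

Suppose two messages have the same list. By (11) and Step 2, their acceptance probabilities differ by $o(1)$ for every $m'$. For large $n$, this contradicts $\lambda_1+\lambda_2<1$ when $m'$ is one of the two messages. So the lists are distinct, and
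$$\log M\le2\cdot4^\ell\,\dim\mathcal W\cdot\log(1+4n4^\ell).$$
Take logarithms, and use $\binom nw\le2^{nh(w/n)}$ and $w/n\le\gamma'+o(1)$. Letting $n\to\infty$ and then $\delta\to0$ gives (4).

## References

[1] R. Ahlswede and G. Dueck, "Identification via channels," *IEEE Trans. Inf. Theory*, vol. 35, 1989.

[2] T. S. Han and S. Verdú, "New results in the theory of identification via channels," *IEEE Trans. Inf. Theory*, vol. 38, 1992.

[3] R. Ahlswede and G. Dueck, "Identification in the presence of feedback: A discovery of new capacity formulas," *IEEE Trans. Inf. Theory*, vol. 35, 1989.

[4] P. Löber, "Quantum channels and simultaneous ID coding," arXiv:quant-ph/9907019.

[5] R. Ahlswede and A. Winter, "Strong converse for identification via quantum channels," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[6] A. Winter, "Quantum and classical message identification via quantum channels," arXiv:quant-ph/0401060.

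[7] A. Winter, "Identification via quantum channels in the presence of prior correlation and feedback," arXiv:quant-ph/0403203.

[8] P. Hayden and A. Winter, "Weak decoupling duality and quantum identification," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[9] A. Winter, "Identification via quantum channels," arXiv:1212.0494.

[10] T. A. Atif, S. S. Pradhan, and A. Winter, "Quantum soft-covering lemma with applications to rate-distortion coding, resolvability and identification via quantum channels," *Int. J. Quantum Inf.*, 2024.

[11] L. Ye, B. Bergh, and N. Datta, "Strong converse bounds on the classical identification capacity of the qubit depolarizing channel," arXiv:2603.29987.

[12] S. Singh, "Gaussian mean width strong converse bound on the classical identification capacity of quantum channels," arXiv:2606.05032.

[13] S. Singh, "The entanglement-assisted transmission capacity is a strong converse bound for identification," arXiv:2608.11000.

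[14] P. Gács and J. Körner, "Common information is far less than mutual information," *Probl. Control Inf. Theory*, vol. 2, 1973.

[15] F. Dupuis, "The capacity of quantum channels with side information at the transmitter," in *Proc. IEEE ISIT*, 2009.

[16] A. Anshu, M. Hayashi, and N. A. Warsi, "Secure communication over fully quantum Gel'fand–Pinsker wiretap channel," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[17] H. ZivariFard, R. A. Chou, and X. Wang, "Covert communication and key generation over quantum state-dependent channels," arXiv:2511.17504.

[18] Y. Steinberg and N. Merhav, "Identification in the presence of side information with application to watermarking," *IEEE Trans. Inf. Theory*, vol. 47, 2001.

[19] H. S. Witsenhausen, "On sequences of pairs of dependent random variables," *SIAM J. Appl. Math.*, vol. 28, 1975.

[20] S. Beigi, "A new quantum data processing inequality," *J. Math. Phys.*, vol. 54, 2013.

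[21] C. Adami and N. J. Cerf, "Von Neumann capacity of noisy quantum channels," *Phys. Rev. A*, vol. 56, 1997.

[22] M. Horodecki, J. Oppenheim, and A. Winter, "Quantum state merging and negative information," *Commun. Math. Phys.*, vol. 269, 2007.

[23] A. W. Harrow, "Applications of coherent classical communication and the Schur transform to quantum information theory," Ph.D. thesis, MIT, 2005, Ch. 6.

[24] J. A. Tropp, "An introduction to matrix concentration inequalities," *Found. Trends Mach. Learn.*, vol. 8, 2015.

[25] R. Vershynin, *High-Dimensional Probability*. Cambridge Univ. Press, 2018.

[26] G. Lindblad, "A general no-cloning theorem," *Lett. Math. Phys.*, vol. 47, 1999.

[27] M. Koashi and N. Imoto, "Operations that do not disturb partially known quantum states," *Phys. Rev. A*, vol. 66, 2002.

[28] I. Kremer, "Quantum communication," M.Sc. thesis, Hebrew University, 1995.
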